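# Odd length on descent classes: a short proof by shuffling two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti and Carnevale computed the sign-twisted generating function of the odd length on every unmixed descent class of the symmetric group, and on its even and odd chessboard elements. We give a short, self-contained proof of all these formulas, including the case conjectured by Klopsch and Voll. We write the generating function as a shuffle product with one factor for each monotone block. When the product is expanded, at most two terms survive. The same argument gives a formula for arbitrary descent classes and proves Brenti and Carnevale's shifting conjecture.

## 1. Introduction

Let $n\ge1$ and $[n]=\{1,\dots,n\}$. For $\sigma\in S_n$, let $\ell(\sigma)$ be the number of pairs $i<j$ with $\sigma(i)>\sigma(j)$. The *odd length* $L(\sigma)$ is the number of such pairs with $j-i$ odd. The sets $C_{n,+}$ and $C_{n,-}$ of *even* and *odd chessboard elements* consist of the $\sigma$ for which $\sigma(i)-i$ is always even, respectively always odd. For $X\subseteq S_n$ put
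$$F(X)=\sum_{\sigma\in X}(-1)^{\ell(\sigma)}x^{L(\sigma)},\qquad F_\pm(X)=F(X\cap C_{n,\pm}).$$

Disjoint sets $I,J\subseteq[n-1]$ define the *descent class*
$$\mathcal D^I_J=\{\sigma\in S_n:\ \sigma(i)<\sigma(i+1)\text{ for } i\in I,\ \ \sigma(j)>\sigma(j+1)\text{ for } j\in J\}.$$
They are *unmixed* if no element of $I$ differs by $1$ from an element of $J$. Let $I_1,\dots,I_s$ and $J_1,\dots,J_t$ be the connected components (maximal intervals) of $I$ and $J$, and set
$$b_i=\Big\lfloor\frac{|I_i|+1}2\Big\rfloor,\quad d_j=\Big\lfloor\frac{|J_j|+1}2\Big\rfloor,\quad b=\sum_i b_i,\quad d=\sum_j d_j,\quad \alpha=\sum_j d_j^2 .$$
Write $q=x^2$, $[k]_q=(1-q^k)/(1-q)$ and $(q)_k=(1-q)\cdots(1-q^k)$, with $(q)_0=1$. Finally, put
$$N=(-x)^dx^{\alpha}\begin{bmatrix}b+d\\ b_1,\dots,b_s,d_1,\dots,d_t\end{bmatrix}_q=(-x)^dx^\alpha\,\frac{(q)_{b+d}}{\prod_i(q)_{b_i}\prod_j(q)_{d_j}} .$$

**Theorem 1** (Brenti–Carnevale [2, Theorems 5.3 and 5.4]). *Let $I,J\subseteq[n-1]$ be unmixed, and let $\mathcal D=\mathcal D^I_J$.*

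*(a) If $n=2m+1$, then*
$$F_+(\mathcal D)=N\prod_{k=b+d+1}^{m}(1-q^k),\qquad F_-(\mathcal D)=0.$$

*(b) If $n=2m$ and $b+d\neq m$, then*
$$F_+(\mathcal D)=N\prod_{k=b+d+1}^{m-1}(1-q^k),\qquad F_-(\mathcal D)=-x^mF_+(\mathcal D).$$

*(c) If $n=2m$ and $b+d=m$, then*
$$F_+(\mathcal D)=N\,\frac{[b]_q}{[m]_q},\qquad F_-(\mathcal D)=Nx^{b-d}\,\frac{[d]_q}{[m]_q}.$$

*In all cases $F(\mathcal D)=F_+(\mathcal D)+F_-(\mathcal D)$. Explicitly,*
$$F(\mathcal D)=\begin{cases}N\,\dfrac{[b]_q+x^{b-d}[d]_q}{[b+d]_q}&\text{if } n=2(b+d),\\[3mm] N\displaystyle\prod_{k=2b+2d+2}^{n}\big(1+(-1)^{k-1}x^{\lfloor k/2\rfloor}\big)&\text{otherwise.}\end{cases}$$

### Previous work

Klopsch and Voll introduced the odd length. Their conjecture [5, Conjecture C] amounts to the formula for $F_+-F_-$ on parabolic quotients, that is, for $J=\emptyset$. Brenti and Carnevale proved the case $J=\emptyset$ in [1, Theorem 4.1]. They used lemmas that shift components of $I$, followed by an induction on $n$ with several cases.

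The only previous proof of Theorem 1 that I know is the one in [2]. It takes the theorem of [1] as the base of an induction on the number of components of $J$. It also uses a reduction to chessboard elements, four shifting propositions and two reversal results. The induction step has four cases, the last of which needs a further bijection and a $q$-multinomial summation.

In related work, Stembridge [8] showed for every Weyl group that the sum over the group is divisible by the sum over any parabolic subgroup. He gave sufficient conditions for the ratio to equal the sum over coset representatives. That equality does not hold for all quotients: for $n=3$ and $I=\{1\}$ the ratio is $1+x$ and the sum is $1$. The type $B$ analogue of the quotient formula was proved in [1] and by Landesman [6].

### What is new

Section 2 proves all of Theorem 1 from the definitions. The quotient case is not assumed, and it needs no separate treatment. There is no shifting, no preliminary reduction to chessboard elements and no summation identity. The main computation is the insertion of one letter into an alternating word.

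Section 3, which is not needed for Theorem 1, extends the formula to all descent classes and proves the shifting conjecture [2, Conjecture 4.9]. I know of no earlier proof of that conjecture.

The product used below is a special case of the quantum shuffle product of Green [4] and Rosso [7]; see [3] for the version with signs. Terwilliger [9] studied alternating words in a two-letter shuffle algebra with different weights, and expressed them as polynomials in the two letters. The cancellation of neighbouring insertions appears, for permutations, in [1, Proposition 3.3]. No result from these papers is assumed.

## 2. Proof of Theorem 1

### Step 1. Permutations rearrange words

We work in the $\mathbb Q(x)$-vector space whose basis is the set of words in two letters $\mathsf o$ and $\mathsf e$. A bar denotes the linear map that exchanges the two letters. The *alternating* words of length $n$ are
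$$W_n=\mathsf{oeoe}\cdots\qquad\text{and}\qquad\overline W_n=\mathsf{eoeo}\cdots .$$

For a word $u$ of length $n$ and $\sigma\in S_n$, define $\sigma[u]$ as follows. Move the $i$-th letter of $u$ to place $\sigma(i)$, for every $i$. Then multiply the resulting word

- by $-1$ for each pair of equal letters whose order was reversed, and
- by $-x$ for each pair of different letters whose order was reversed.

For $X\subseteq S_n$ put $X[u]=\sum_{\sigma\in X}\sigma[u]$.

The $i$-th letter of $W_n$ records the parity of $i$. So $\sigma[W_n]$ is $(-1)^{\ell(\sigma)}x^{L(\sigma)}$ times a word. That word is $W_n$ exactly when $\sigma\in C_{n,+}$, and it is $\overline W_n$ exactly when $\sigma\in C_{n,-}$. Hence:

> In $X[W_n]$, the coefficient of $W_n$ is $F_+(X)$, the coefficient of $\overline W_n$ is $F_-(X)$, and the sum of all coefficients is $F(X)$.

It therefore suffices to compute $\mathcal D[W_n]$.

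The *shuffle product* $u*v$ of two words is the sum of $\sigma[uv]$ over all $\sigma$ that keep the letters of $u$ in order and the letters of $v$ in order. Extend it bilinearly. The product is associative, since either bracketing of $u*v*w$ produces each interleaving of the three words once and weights each reversed pair once. The weights are symmetric in the two letters, so $\overline{\sigma[u]}=\sigma[\bar u]$ and $\overline{u*v}=\bar u*\bar v$.

Now cut $[n]$ into consecutive nonempty blocks of sizes $r_1,\dots,r_p$, and cut $W_n=u_1\cdots u_p$ into subwords accordingly. Given sets $X_i\subseteq S_{r_i}$, let $X$ consist of the permutations whose values on the $i$-th block have the relative order of an element of $X_i$, for every $i$. Then
$$X[W_n]=X_1[u_1]*\cdots*X_p[u_p].\tag{1}$$
Indeed, every rearrangement of $W_n$ is obtained in exactly one way by first rearranging each $u_i$ and then interleaving the results. A pair of letters from one block can be reversed only at the first stage, and a pair from different blocks only at the second. So the weights agree.

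### Step 2. Products of letters

For a word $u=c_1\cdots c_r$ with letters $c_i$, put
$$P(u)=c_1*\cdots*c_r .$$
Then $P(u)*P(v)=P(uv)$. For a letter $c$ we have $c*c=cc-cc=0$. Hence **$P(u)=0$ whenever $u$ has two equal adjacent letters.**

It follows that, for $W_n=u_1\cdots u_p$ as above and any scalars $f_i,g_i$,
$$\big(f_1P(u_1)+g_1P(\bar u_1)\big)*\cdots*\big(f_pP(u_p)+g_pP(\bar u_p)\big)=\Big(\prod_i f_i\Big)P(W_n)+\Big(\prod_i g_i\Big)P(\overline W_n).\tag{2}$$
In any other term of the expansion a barred subword is next to an unbarred one, and two equal letters meet at their junction.

**Lemma 2.** *We have*
$$P(W_{2k+1})=(q)_k\,W_{2k+1}\quad(k\ge0),\qquad P(W_{2k})=(q)_{k-1}\big(W_{2k}-x^k\,\overline W_{2k}\big)\quad(k\ge1).$$

*Proof.* Let $u$ be an alternating word and $c$ a letter. The terms of $u*c$ are the insertions of $c$ into $u$. The insertions just before and just after an occurrence of $c$ give the same word with opposite weights, so they cancel. As $u$ alternates, these pairs of insertions are disjoint and include every interior insertion. What remains is one insertion at each end of $u$ whose letter is not $c$.

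Insertion at the right end has weight $1$. Insertion at the left end reverses $c$ with every letter of $u$. Thus, for $k\geq 1$,
$$W_{2k-1}*\mathsf e=W_{2k}-x^k\,\overline W_{2k},\qquad W_{2k}*\mathsf o=W_{2k+1},\qquad \overline W_{2k}*\mathsf o=x^k\,W_{2k+1}.$$
In particular $W_{2k-1}*\mathsf e*\mathsf o=(1-q^k)W_{2k+1}$. Both formulas follow by induction from $P(W_1)=W_1$. ∎

### Step 3. One monotone block

Let $u$ be an alternating word of length $r\ge1$, and let $k=\lfloor r/2\rfloor$. Put $\varepsilon_r=1$ if $r$ is even and $\varepsilon_r=0$ if $r$ is odd. Lemma 2 and its barred version give, for the increasing permutation $\mathrm{id}\in S_r$,
$$\mathrm{id}[u]=u=\frac{1}{(q)_k}\big(P(u)+\varepsilon_r\,x^{k}P(\bar u)\big).\tag{3}$$
For odd $r$ this is the lemma itself. For even $r$ it holds because $(u-x^k\bar u)+x^k(\bar u-x^ku)=(1-q^k)u$.

The decreasing permutation $w_0\in S_r$ has $\ell(w_0)=\binom r2\equiv k\pmod 2$ and $L(w_0)=k(r-k)$. So $w_0[u]$ equals $(-1)^kx^{k^2+k}u$ for odd $r$, and $(-1)^kx^{k^2}\bar u$ for even $r$. In both cases (3) gives
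$$w_0[u]=\frac{(-x)^kx^{k^2}}{(q)_k}\big(P(u)+\varepsilon_r\,x^{-k}P(\bar u)\big).\tag{4}$$

### Step 4. Multiplying the blocks

Cut $[n]$ after each element of $[n-1]\setminus(I\cup J)$. Since $I$ and $J$ are unmixed, the blocks are the sets $I_i\cup(I_i+1)$, the sets $J_j\cup(J_j+1)$, and possibly some singletons. The class $\mathcal D$ consists of the permutations that increase on the blocks of the first kind and decrease on those of the second kind. We count singletons as increasing.

For the three kinds of block, the number $k=\lfloor r/2\rfloor$ is $b_i$, $d_j$ and $0$, respectively. In particular, all blocks have even size exactly when $n=2(b+d)$. Put $\varepsilon=1$ in that case and $\varepsilon=0$ otherwise.

By (1), $\mathcal D[W_n]$ is the product of one factor (3) for each increasing block and one factor (4) for each decreasing block. By (2), this product is
$$\boxed{\ \mathcal D[W_n]=\frac{N}{(q)_{b+d}}\Big(P(W_n)+\varepsilon\,x^{b-d}P(\overline W_n)\Big).\ }\tag{5}$$
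Substituting Lemma 2, and using $m=b+d$ in case (c), we obtain
$$\mathcal D[W_n]=\frac{N}{(q)_{b+d}}\cdot\begin{cases}(q)_m\,W_n&\text{in case (a)},\\[1mm] (q)_{m-1}\big(W_n-x^m\,\overline W_n\big)&\text{in case (b)},\\[1mm] (q)_{m-1}\big((1-q^b)W_n+x^{b-d}(1-q^d)\overline W_n\big)&\text{in case (c)}.\end{cases}$$

The coefficients of $W_n$ and $\overline W_n$ are the asserted values of $F_+(\mathcal D)$ and $F_-(\mathcal D)$. No other word occurs, so $F(\mathcal D)$ is their sum.

In cases (a) and (b), this sum equals the last product in the theorem: the factors with $k=2j$ and $k=2j+1$ multiply to $1-q^j$, and for $n=2m$ the unpaired final factor is $1-x^m$. This proves Theorem 1. ∎

## 3. Arbitrary descent classes

Now let $I,J\subseteq[n-1]$ be any disjoint sets. Again cut $[n]$ after each element of $[n-1]\setminus(I\cup J)$. Let the block sizes be $r_1,\dots,r_p$. On the $i$-th block, renumbered as $[r_i]$, the class $\mathcal D^I_J$ prescribes an exact descent set $E_i\subseteq[r_i-1]$. There are no conditions between blocks. Call $(r_i,E_i)$ the *type* of the block.

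For $T\subseteq[r-1]$, let $a_1,a_2,\dots$ be the sizes of the pieces obtained by cutting $[r]$ after each element of $T$. Define
$$f(r,E)=\sum_{T\subseteq E}(-1)^{|E\setminus T|}\prod_j\frac1{(q)_{\lfloor a_j/2\rfloor}},\qquad g(r,E)=\sum_{T\subseteq E}(-1)^{|E\setminus T|}\prod_j\frac{\varepsilon_{a_j}\,x^{\lfloor a_j/2\rfloor}}{(q)_{\lfloor a_j/2\rfloor}} .$$

**Theorem 3.** *Put $f=\prod_i f(r_i,E_i)$ and $g=\prod_i g(r_i,E_i)$. Then*
$$\mathcal D^I_J[W_n]=f\,P(W_n)+g\,P(\overline W_n),$$
*and*
$$F(\mathcal D^I_J)=(f+g)\prod_{k=2}^{n}\big(1+(-1)^{k-1}x^{\lfloor k/2\rfloor}\big).$$
*In particular, $F(\mathcal D^I_J)$ and $F_\pm(\mathcal D^I_J)$ depend only on the multiset of block types, and not on the order of the blocks.*

*Proof.* Let $Y_T\subseteq S_r$ be the set of permutations with descent set contained in $T$. These are the permutations that increase on each piece cut out by $T$. By (1), (2) and (3),
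$$Y_T[W_r]=\Big(\prod_j\frac1{(q)_{\lfloor a_j/2\rfloor}}\Big)P(W_r)+\Big(\prod_j\frac{\varepsilon_{a_j}\,x^{\lfloor a_j/2\rfloor}}{(q)_{\lfloor a_j/2\rfloor}}\Big)P(\overline W_r).$$
Let $X_E\subseteq S_r$ be the set of permutations with descent set exactly $E$. Inclusion–exclusion gives
$$X_E[u]=f(r,E)\,P(u)+g(r,E)\,P(\bar u)$$
for $u=W_r$. Exchanging the letters gives the same identity for $u=\overline W_r$.

Applying (1) and (2) to the blocks of $\mathcal D^I_J$ proves the first formula. Summing coefficients with Lemma 2 proves the second. The last assertion follows from the first formula, because $f$ and $g$ do not depend on the order of the blocks. ∎

For example, take $n=8$, $I=\{1,2,4\}$ and $J=\{3,5,6,7\}$, so that there is one block. With $h_k=1/(q)_k$ we find $f=h_4-h_1h_3+h_1h_2-h_2$ and $g=x^4(h_4-h_1h_3)$. Theorem 3 gives $F(\mathcal D^I_J)=-x^6(1+x^2+x^4)$, the value recorded in [2, §5].

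**Corollary 4.** *Let $I,J\subseteq[n-1]$ be disjoint. Let $K=\{i,\dots,j\}$ be a connected component of $I\cup J$ with $j\le n-2$ and $j+2\notin I\cup J$. Obtain $\tilde I$ and $\tilde J$ from $I$ and $J$ by adding $1$ to each element that lies in $K$. Then*
$$F(\mathcal D^I_J)=F(\mathcal D^{\tilde I}_{\tilde J})\qquad\text{and}\qquad F_\pm(\mathcal D^I_J)=F_\pm(\mathcal D^{\tilde I}_{\tilde J}).$$

*Proof.* The sets $\{i,\dots,j+1\}$ and $\{j+2\}$ are consecutive blocks for $(I,J)$. Passing to $(\tilde I,\tilde J)$ exchanges these two blocks and preserves all block types. Apply Theorem 3. ∎

The hypothesis $j\le n-2$ says only that the shifted sets lie in $[n-1]$. Conjecture 4.9 of [2] is the assertion for $F$ when $|K|$ is odd. The corollary proves it, removes the parity assumption, and extends it to both sets of chessboard elements.
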